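\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.07in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nonumtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}
\newtheorem*{outline}{Outline}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Beil}{\phi_{\mathrm{Beil}}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
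\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}

\begin{document}
\title[The global Beilinson residue]{The global Beilinson residue of
differential operators and the Hochschild--Cousin complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling and Wolfson expressed the Tate--Beilinson residue of commuting
functions along one flag through the differentials of the Hochschild--Cousin
complex. We extend this to an arbitrary set of flags, finite or not, and to
every Lie homology class of differential operators with ad\`elic coefficients.
The base field is arbitrary and the variety may be singular. For the set of all
flags we obtain the global residue theorem for Beilinson's operator symbol.
\end{abstract}
\maketitle

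Let $X$ be an integral separated scheme of finite type and dimension $n\geq1$
over a field $k$. We assume that its function field $K$ is separable over $k$
(see Remark \ref{rem:insep} for the other case), but put no condition on its
singularities. A complete flag $\triangle=(\eta_0>\cdots>\eta_n)$ gives two ways
to take a residue. The first uses the Hochschild--Cousin complex of Braunling
and Wolfson \cite{BW}. One follows the components of its differential along the
flag and takes a trace:
\[
\Res_\triangle\colon\ \Omega^n_{K/k}=HH_n(K)\longrightarrow
HH^{\eta_1}_{n-1}(\OO_{\eta_1})\longrightarrow\cdots\longrightarrow
HH^{\eta_n}_0(\OO_{\eta_n})\longrightarrow k .
\]
This map extends naturally to ad\`elic forms. The second way is due to Tate
\cite{Tate} and Beilinson \cite{Bei}. The ad\`eles form an $n$-Tate object, and
its endomorphism algebra carries a symbol
$\Beil\colon H^{\Lie}_{n+1}(-,k)\to k$. For smooth $X$, the Main Comparison
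Theorem of \cite[\S5.2]{BW} gives
\begin{equation}\label{eq:BW}
\Beil(f_0\wedge\cdots\wedge f_n)=\Res_\triangle(f_0\,\dd f_1\cdots\dd f_n).
\end{equation}

This describes only a part of Beilinson's construction. His symbol exists for
the ad\`eles $\A(T,-)$ of any set $T$ of complete flags, and duality theory
requires the set of all flags. Moreover, differential operators act on the
ad\`eles, and their Lie cycles need not consist of commuting elements. The proof
of \eqref{eq:BW} lifts the cycle along
$H_n(\mathfrak g,\mathfrak g)\to H_{n+1}(\mathfrak g,k)$, a map which is not
surjective for general Lie algebras $\mathfrak g$. We remove these restrictions.

Let $E\neq0$ be a finite-dimensional $K$-vector space, $D(E)$ its algebra of
differential operators in the sense of Grothendieck, and
$\mathbb D_T:=\A(T,\OO_X)\otimes_KD(E)$.

\begin{nonumtheorem}[Global Comparison Theorem]
Let $k$ be any field and $T$ any set of complete flags. Every class
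$z\in H^{\Lie}_{n+1}(\mathbb D_T,k)$ determines a form
$\omega_z\in\A(T,\Omega^n)$, canonical modulo total divided-power derivatives,
and
\[
\Beil(z)=\sum_{\triangle\in T}\Res_\triangle(\omega_z).
\]
Only finitely many terms are non-zero. For $E=K$ and
$z=f_0\wedge\cdots\wedge f_n$ one has $\omega_z=f_0\,\dd f_1\cdots\dd f_n$. If
$z$ comes from $D(E)$, then $\omega_z$ is a rational form, independent of $T$
and of the model $X$ of $K$.
\end{nonumtheorem}

This is Theorem \ref{thm:main}. Theorem \ref{thm:form} gives a closed formula
for $\omega_z$, for operators of any order. The closed formula requires that
$(n+1)!$ be invertible in $k$ or that $z$ admit a lift as above. The comparison
theorem requires neither.

\begin{nonumtheorem}[Residue theorem]
Let $X$ be proper and $T$ the set of all complete flags. There is a unique linear
map $\Tr\colon H^n(X,\Omega^n_{X/k})\to k$ such that
$\Beil(z)=\Tr[\omega_z]$ for all $z\in H^{\Lie}_{n+1}(\mathbb D_T,k)$. In
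particular, the global symbol vanishes on every cycle of rational differential
operators.
\end{nonumtheorem}

See Theorem \ref{thm:residue}, which also contains the reciprocity laws for the
other faces of the ad\`ele complex.\medskip

For functions on a curve, the global statement is Tate's. For functions in higher
dimension it was announced without proof in \cite{Bei}. Yekutieli
\cite[Introduction, item (5)]{Ye15} lists this operator-theoretic assertion as
still to be made precise, and we know of no published proof. Reciprocity laws for
residues defined by Laurent expansion are classical; see \cite{Ye92,HY} for the
work of Parshin and Lomadze and its ad\`elic form. For $K$-theory, boundary maps
and reciprocity laws are treated through Tate objects in \cite{BGW21}.

Differential operators on curves appear in \cite{KP,BS}. In higher dimension,
Braunling \cite{Br14} computes $\Beil$ on the cycles which admit a lift, and
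leaves the differential operator setting for later work. Yekutieli \cite{Ye15}
shows that continuous differential operators are local Beilinson--Tate operators.
There is also a parallel theory in characteristic zero, with the derived
punctured disc in place of a flag. There \cite{FHK} compares the Tate class with
the residue, and Gui and Williams \cite{GW} compute it on vector fields.

The main additional tool here is a map from Lie homology to Hochschild homology.
It exists in every characteristic, in the first degree where Hochschild homology
can be non-zero. For differential operators in $n$ variables this degree is $n$,
which is the degree of the residue.

\begin{outline}
In \S\ref{sec:lie} we construct this map. In \S\ref{sec:diff} we apply it to
differential operators and obtain $\omega_z$. In \S\ref{sec:cubical} we write
operators on ad\`eles as iterated matrices and decompose the global symbol into
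local ones. In \S\ref{sec:residue} we compare with the Hochschild--Cousin
complex.
\end{outline}

\section{From Lie homology to Hochschild homology}\label{sec:lie}

\begin{conventions}
Algebras are associative $k$-algebras. Neither they nor their morphisms need be
unital. We write $A_\natural:=A/[A,A]$ and denote all chain differentials by $b$.
The symbol $\Beil$ involves a sign convention depending only on $n$. We choose
it so that \eqref{eq:BW} holds as written, and suppress this sign.
\end{conventions}

\subsection{The derived commutator quotient}

Let $C$ be a functor from algebras to chain complexes in degrees $\geq0$. Call
$C$ \emph{admissible} if each term $C_i$ is given as a functor of the underlying
vector space, with $C_i(0)=0$. This functor need not be additive, and the
differential may use the multiplication. We need four examples:
\begin{itemize}
\item $C^{\Lie}_i(A)=\bigwedge^{i+1}A$, with homology $H^{\Lie}_{i+1}(A,k)$;
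\item $C^{\mathrm{ad}}_i(A)=A\otimes\bigwedge^iA$, with homology
$H_i^{\Lie}(A,A)$;
\item the total complex $C^{HH}(A)$ of the first two columns of the cyclic
bicomplex, with homology $HH_i(A)$;
\item Connes' complex $C^\lambda(A)$, with homology $H_i^\lambda(A)$.
\end{itemize}
In the first two we use the differential
\[
b(a_0,\dots,a_i)=\sum_{j<l}(-1)^{l+1}
(a_0,\dots,[a_j,a_l],\dots,\widehat{a_l},\dots,a_i).
\]
There are chain maps $\pr\colon C^{\mathrm{ad}}\to C^{\Lie}$ and
$C^{HH}\to C^\lambda$ given by projection, and the antisymmetrization
\[
\varepsilon\colon C^{\mathrm{ad}}\to C^{HH},\qquad
a_0\otimes a_1\wedge\cdots\wedge a_i\mapsto\sum_{\pi\in S_i}\sgn(\pi)\,
a_0\otimes a_{\pi(1)}\otimes\cdots\otimes a_{\pi(i)} .
\]
If $2$ is invertible, $\varepsilon$ descends to
$\theta\colon C^{\Lie}\to C^\lambda$. See \cite[\S\S1.3, 1.4, 10.2]{Loday}.
All four complexes have $C_0(A)=A$ and $H_0=A_\natural$, and all these maps are
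the identity in degree zero.

Let $FV=\bigoplus_{m\geq1}V^{\otimes m}$ be the free algebra on $V$. Let
$F_\bullet A\to A$, with $F_jA=F^{j+1}A$, be the standard simplicial resolution.
For a functor $G$ from free algebras to abelian groups put
$L_iG(A):=\pi_iG(F_\bullet A)$. Write $C^\natural(A)$ for the chain complex of
$(F_\bullet A)_\natural$ and $H_i^\natural(A)=L_iHH_0(A)$ for its homology. In
characteristic zero this is the description of cyclic homology by Feigin and
Tsygan \cite{FT}.

For each of the four examples we have natural maps of admissible functors
\begin{equation}\label{eq:roof}
C(A)\longleftarrow\operatorname{Tot}C(F_\bullet A)\longrightarrow C^\natural(A).
\end{equation}
The left one is a quasi-isomorphism. Indeed, the augmented simplicial vector
space $F_\bullet A\to A$ has an extra degeneracy, and each $C_i$ preserves this
property. We obtain maps
\[
\kappa_C\colon H_i(C(A))\longrightarrow H_i^\natural(A),
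\]
natural in $A$ and compatible with the chain maps above.

\subsection{Free algebras}

The operator $\gamma$ below is a non-commutative Cartier operator; compare
Kaledin \cite{Kal}. For free algebras we construct it directly, including for
$p=2$.

\begin{lemma}\label{lem:free}
Let $k$ be algebraically closed and $P=FV$. Then $HH_i(P)=0$ for $i\geq2$. In
characteristic zero, Connes' operator $B\colon HH_0(P)\to HH_1(P)$ is bijective.
In characteristic $p$ there is an exact sequence of abelian groups
\[
0\longrightarrow HH_0(P)\xrightarrow{x\mapsto x^p}HH_0(P)\xrightarrow{\ B\ }
HH_1(P)\xrightarrow{\ \gamma\ }HH_1(P)\longrightarrow0
\]
with $\gamma$ locally nilpotent. It is natural for all homomorphisms between free
algebras.
\end{lemma}

\begin{proof}
\textit{(Step 1)} By \cite[\S3.1]{Loday}, $HH(P)$ is computed by the sum over
$m\geq1$ of the two-term complexes $1-\rho\colon V^{\otimes m}\to V^{\otimes m}$,
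where $\rho$ is the rotation. Choose a basis of $V$. Let $w$ run through the
words which are not proper powers, up to rotation, and let $d\geq1$. Then the
$w^d$ form a basis of $HH_0(P)$. The cycles $w^{d-1}\otimes w$ in the normalized
complex of the unitalization form a basis of $HH_1(P)$; they correspond to the
sums over the rotation orbits. We have $B(w^d)=d\cdot w^{d-1}\otimes w$. This
settles characteristic zero.

In characteristic $p$, the $p$-th power is a well-defined additive map on
$P_\natural$. Define an additive map $\gamma$ by
\[
\gamma(c^p\,w^{d-1}\otimes w):=
\begin{cases}c\,w^{d/p-1}\otimes w&\text{if }p\mid d,\\
0&\text{otherwise,}\end{cases}\qquad c\in k.
\]
Exactness and local nilpotence are visible on the bases.

\textit{(Step 2)} It remains to see that $\gamma$ is natural. Let
$\operatorname{Rep}_N(P)$ be the affine space, possibly of infinite dimension, of
homomorphisms from $P$ to $N\times N$ matrices. The maps
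\[
HH_1(P)\longrightarrow\Omega^1(\operatorname{Rep}_N(P)),\qquad
a\otimes a'\longmapsto\tr(a\,\dd a'),
\]
are natural in $P$. They are jointly injective: a class has a representative
$\sum_va_v\otimes v$ with $v$ in the basis of $V$, and if all its images vanish,
then each $a_v$ is a polynomial identity of all matrix algebras, hence zero.

Let $W$ be the generic matrix. Under the dominant separable map
$(g,\lambda)\mapsto g\operatorname{diag}(\lambda)g^{-1}$, the form
$\tr(W^{d-1}\dd W)$ pulls back to $\sum_i\lambda_i^{d-1}\dd\lambda_i$. It is
therefore closed, and the usual Cartier operator sends it to
$\tr(W^{d/p-1}\dd W)$ if $p\mid d$, and to zero otherwise. Substituting $w$ for
$W$ shows that our maps intertwine $\gamma$ with the usual Cartier operator. The
latter commutes with pullback, so $\gamma$ is natural.
\end{proof}

\subsection{The first non-vanishing degree}

\begin{proposition}\label{prop:hurewicz}
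Let $k$ be any field and suppose $HH_i(A)=0$ for $i<n$. Then
$\kappa_{HH}\colon HH_n(A)\to H_n^\natural(A)$ is an isomorphism.
\end{proposition}

\begin{proof}
Both sides commute with extension of $k$, so assume $k$ algebraically closed. By
Lemma \ref{lem:free}, the spectral sequence of $C^{HH}(F_\bullet A)$ has two rows.
It gives exact sequences
\begin{equation}\label{eq:tworows}
L_{i-1}HH_1(A)\longrightarrow HH_i(A)\longrightarrow L_iHH_0(A)
\longrightarrow L_{i-2}HH_1(A).
\end{equation}
We show by induction that $L_iHH_0(A)=L_iHH_1(A)=0$ for $i<n$. The first
vanishing follows from \eqref{eq:tworows}. In characteristic zero it implies the
second. In characteristic $p$, the sequence
$0\to HH_0\to HH_0\to\operatorname{im}B\to0$ shows that
$L_i(\operatorname{im}B)(A)=0$. Hence $\gamma$ is injective on $L_iHH_1(A)$. It is
also locally nilpotent there, so this group is zero. Now take $i=n$ in
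\eqref{eq:tworows}.
\end{proof}

\begin{corollary}\label{cor:h}
For algebras with $HH_i(A)=0$ for $i<n$ there is a natural map
\[
h:=\kappa_{HH}^{-1}\kappa_{\Lie}\colon H^{\Lie}_{n+1}(A,k)\longrightarrow HH_n(A)
\]
with $h\circ\pr=\varepsilon$. If $(n+1)!$ is invertible in $k$, then $h(z)$ maps
to $\theta(z)$ in $H_n^\lambda(A)$.
\end{corollary}

\begin{proof}
Only the last claim needs an argument. The rows of index $\leq n$ in the cyclic
bicomplex resolve the corresponding terms of $C^\lambda$, so
$HC_n(A)=H^\lambda_n(A)$. Connes' exact sequence gives $HC_{n-2}(A)=0$, so
$\theta(z)$ is the image of some $y\in HH_n(A)$. Then
$\kappa_{HH}(y)=\kappa_\lambda(\theta z)=\kappa_{\Lie}(z)$, and $y=h(z)$.
\end{proof}

\section{Differential operators and differential forms}\label{sec:diff}

Choose a separating transcendence basis $t_1,\dots,t_n$ of $K$ and put
$\dd t:=\dd t_1\cdots\dd t_n$. The algebra $D=D(K)$ has the divided-power
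derivatives $\partial^{[\alpha]}$, $\alpha\in\mathbf N^n$, as a $K$-basis. By a
\emph{$D$-algebra} we mean a commutative unital $K$-algebra $R$ with a compatible
left $D$-module structure, such that $K\to R$ is $D$-linear and
\begin{equation}\label{eq:leibniz}
\partial^{[\alpha]}(fg)=\sum_{\beta\leq\alpha}
\partial^{[\beta]}(f)\,\partial^{[\alpha-\beta]}(g).
\end{equation}
Then $D_R:=R\otimes_KD$ is an algebra, and so is
$D_R(E):=R\otimes_KD(E)\cong M_r(D_R)$, where $r=\dim_KE$. Put
\[
\Omega_R:=R\otimes_K\Omega^n_{K/k}=R\,\dd t,\qquad
\BB_R:=\sum_{\alpha\neq0}\partial^{[\alpha]}(R)\,\dd t,\qquad
\dd f:=\sum_i\partial_i(f)\,\dd t_i .
\]
In characteristic zero $\BB_R$ consists of the exact forms.

\subsection{Explicit cocycles}

Let $x,v_0,\dots,v_n$ be vectors of $n$ variables each, and write
$x^{[\alpha]}=x^\alpha/\alpha!$. We integrate polynomials in $x$ over one of the
following chains $\sigma=\sigma(v_0,\dots,v_n)$:
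\begin{itemize}
\item the oriented box $\square=\prod_{i=1}^n[v_{i-1,i},v_{i,i}]$, for any $k$;
\item its alternation
$\square^{\mathrm{alt}}=\frac1{(n+1)!}\sum_\pi\sgn(\pi)\,
\square(v_{\pi(0)},\dots,v_{\pi(n)})$, if $(n+1)!$ is invertible in $k$;
\item the oriented simplex $\Sigma$ with vertices $v_0,\dots,v_n$, if $k$ has
characteristic zero.
\end{itemize}
By translation invariance we can expand
\[
\int_\sigma\prod_{j=0}^n(x-v_j)^{[\alpha_j]}\,\dd x
=\sum_\beta c_{\alpha\beta}\prod_{j=1}^n(v_j-v_{j-1})^{[\beta_j]}.
\]
The coefficients lie in $\mathbf Z$, $\mathbf Z[1/(n+1)!]$ and $\mathbf Q$
respectively. For matrices $g_j\in M_r(R)$ define
\begin{equation}\label{eq:Phi}
\Phi_\sigma\bigl(g_0\partial^{[\alpha_0]}\otimes\cdots\otimes
g_n\partial^{[\alpha_n]}\bigr):=\sum_\beta c_{\alpha\beta}
\tr\bigl(g_0\,\partial^{[\beta_1]}(g_1)\cdots\partial^{[\beta_n]}(g_n)\bigr)\,\dd t .
\end{equation}
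For $\sigma=\Sigma$ this is close in form to the cocycle of Feigin, Felder and
Shoikhet on the Weyl algebra \cite{FFS}.

\begin{lemma}\label{lem:cocycle}
Modulo $\BB_R$, the map $\Phi_\sigma$ vanishes on Hochschild boundaries. For
$\sigma=\square^{\mathrm{alt}}$ or $\Sigma$ it factors through $C_n^\lambda$. For
$r=1$ and $f_j\in R$,
\[
\Phi_\sigma\varepsilon(f_0\otimes f_1\wedge\cdots\wedge f_n)
=f_0\,\dd f_1\cdots\dd f_n .
\]
\end{lemma}

\begin{proof}
\textit{(Step 1)} For every polynomial $G$ we have
\begin{equation}\label{eq:stokes}
\sum_{j=0}^{n+1}(-1)^j\int_{\sigma(v_0,\dots,\widehat{v_j},\dots,v_{n+1})}
G\,\dd x=0 .
\end{equation}
For $\Sigma$ this is Stokes' theorem. For the box,
$\int_\square x^{[\alpha]}\dd x=
\prod_i(v_{i,i}^{[\alpha_i+1]}-v_{i-1,i}^{[\alpha_i+1]})$ is a cup product of
coboundaries in the complex of functions of the $v_j$, hence a cocycle.
Alternation preserves cocycles.

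\textit{(Step 2)} Given $g_0,\dots,g_i$, evaluate divided-power polynomials in
vector variables $m_0,\dots,m_i$ by the rule
\[
\textstyle\prod_jm_j^{[\beta_j]}\longmapsto
\tr\bigl(\partial^{[\beta_0]}(g_0)\cdots\partial^{[\beta_i]}(g_i)\bigr)\dd t .
\]
By \eqref{eq:leibniz}, the multiples of $(\sum m_j)^{[\beta]}$ with $\beta\neq0$
are sent into $\BB_R$. Modulo $\BB_R$ we may thus impose $\sum m_j=0$ and write
$m_j=v_j-v_{j-1}$, with indices read cyclically. In this notation, for
$a_j=g_jG_j(\partial)$, formula \eqref{eq:Phi} is the value of
$\int_\sigma\prod_jG_j(x-v_j)\,\dd x$.

Now take $i=n+1$. The product $a_ja_{j+1}$ has the symbol
$G_j(x+m_{j+1})G_{j+1}(x)$, and derivatives of its coefficients are recorded by
$m_j+m_{j+1}=v_{j+1}-v_{j-1}$. At $x-v_{j+1}$ this symbol equals
$G_j(x-v_j)G_{j+1}(x-v_{j+1})$. So $\Phi_\sigma$ of the $j$-th Hochschild face is
the value of the $j$-th integral in \eqref{eq:stokes}, with
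$G=\prod_{l=0}^{n+1}G_l(x-v_l)$. For the last face this also uses the cyclicity
of the matrix trace. The first claim follows. Rotating the $a_j$ rotates the
$v_j$, which gives the second claim when $\sigma$ is alternating.

\textit{(Step 3)} The volume of $\square$ is $\prod_im_{i,i}$, and that of
$\Sigma$ is $\det(m_1,\dots,m_n)/n!$. The volume of $\square^{\mathrm{alt}}$ is
alternating, translation invariant and of degree $n$, so it is a multiple of this
determinant. For $v_0=0$ and $v_j$ the $j$-th unit vector, exactly $n+1$
permutations contribute, each with $+1$. Hence the multiple is again $1/n!$. In
all cases the signed sum over $S_n$ is $\det(m_1,\dots,m_n)$. This is the last
claim.
\end{proof}

\subsection{Hochschild homology}

For differential operators on a smooth affine variety in characteristic zero, the
following is part of a theorem of Wodzicki \cite{Wod}. We need all
characteristics, and no finiteness condition on $R$.

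\begin{proposition}\label{prop:HHD}
We have $HH_i(D_R(E))=0$ for $i<n$. Let $e\in\End_K(E)$ be an idempotent of rank
one. Then
\[
\iota\colon\Omega_R/\BB_R\longrightarrow HH_n(D_R(E)),\qquad
f\,\dd t\longmapsto\varepsilon(fe\otimes t_1e\wedge\cdots\wedge t_ne),
\]
is an isomorphism with inverse $\Phi_\sigma$. Both $\BB_R$ and $\iota$ are
independent of the $t_i$ and of $e$.
\end{proposition}

\begin{proof}
By Morita invariance we may assume $E=K$. On $\Omega_R$ the formula for $\iota$
is the natural map $\Omega_R\cong HH_n(K,R)\to HH_n(D_R)$, which involves no
coordinates. We show that it is surjective with kernel $\BB_R$.

\textit{(Step 1)} Let $J$ be the kernel of $K^e:=K\otimes_kK\to K$. The local ring
$K^e_J$ is regular with parameters $t_i\otimes1-1\otimes t_i$, and $D_R$ is a
$J$-power torsion module. Thus $\Tor^{K^e}(K,D_R)$ is the Koszul homology of the
operators $[-,t_i]$. These are $R$-linear and send $\partial^{[\alpha]}$ to the
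element with $\alpha_i$ lowered by one, or to zero if $\alpha_i=0$. Each is
surjective on the common kernel of the preceding ones, and the common kernel of
all is $R$. Hence $\Tor_q^{K^e}(K,D_R)=0$ for $q\neq n$, and
$HH_n(K,R)\cong HH_n(K,D_R)$. Passing to extensions and filtered unions gives
$\Tor_q^{K^e}(N,D_R)=0$ for $q<n$ and every $J$-power torsion module $N$.

\textit{(Step 2)} The enveloping algebra of $D_R$ is flat over $K^e$. So the bar
resolution of $D_R$ relative to $K$ yields a spectral sequence
\[
E^1_{i,q}=\Tor_q^{K^e}(D_R^{\otimes_Ki},D_R)\Longrightarrow HH_{i+q}(D_R).
\]
The order filtration shows that $D_R^{\otimes_Ki}$ is $J$-power torsion. By Step 1
the rows $q<n$ vanish. Thus $HH_i(D_R)=0$ for $i<n$, and $E^1_{0,n}=\Omega_R$
surjects onto $HH_n(D_R)$.

\textit{(Step 3)} Extend scalars to $k[s_1,\dots,s_n]/(s)^N$. Conjugation by the
unit $\sum s^\alpha\partial^{[\alpha]}$ sends $f\in R$ to
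$\sum s^\alpha\partial^{[\alpha]}(f)$ and $t_i$ to $t_i+s_i$. Inner automorphisms
act trivially on Hochschild homology. Computing in the normalized complex, we get
\[
\iota(f\,\dd t)=\sum_{|\alpha|<N}s^\alpha\,
\iota(\partial^{[\alpha]}(f)\,\dd t).
\]
As $N$ is arbitrary, $\iota$ kills $\BB_R$. Lemma \ref{lem:cocycle} provides the
left inverse $\Phi_\sigma$.
\end{proof}

\subsection{The form attached to a Lie cycle}

\begin{definition}
For $z\in H^{\Lie}_{n+1}(D_R(E),k)$ put
$\omega_z:=\iota^{-1}h(z)\in\Omega_R/\BB_R$. We use the same notation for any
representative in $\Omega_R$.
\end{definition}

\begin{theorem}\label{thm:form}
The map $z\mapsto\omega_z$ is natural in the $D$-algebra $R$. Moreover:
\begin{enumerate}
\item If $z=\pr(y)$ for a cycle $y$, then $\omega_z=\Phi_\square\varepsilon(y)$.
In particular, for $E=K$ and $f_j\in R$,
\[
\omega_{f_0\wedge\cdots\wedge f_n}=f_0\,\dd f_1\cdots\dd f_n .
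\]
\item If $(n+1)!$ is invertible in $k$, then on all cycles $\omega$ is given by
\[
a_0\wedge\cdots\wedge a_n\longmapsto\sum_{\pi\in S_n}\sgn(\pi)\,
\Phi_\sigma(a_0\otimes a_{\pi(1)}\otimes\cdots\otimes a_{\pi(n)})
\]
with $\sigma=\square^{\mathrm{alt}}$. In characteristic zero one may also take
$\sigma=\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Corollary \ref{cor:h}, Lemma \ref{lem:cocycle} and Proposition
\ref{prop:HHD}.
\end{proof}

\begin{example}
For $n=1$ every cycle lifts along $\pr$, and
$\int_0^mx^{[i]}(x-m)^{[j]}\dd x=(-1)^jm^{[i+j+1]}$. So in every characteristic
$\omega$ is computed on a lift by
$f\partial^{[i]}\otimes g\partial^{[j]}\mapsto
(-1)^j\tr(f\,\partial^{[i+j+1]}(g))\,\dd t$. Its residue is the cocycle of Kac and
Peterson \cite{KP}, up to sign.
\end{example}

\section{Cubical algebras of ad\`eles and their symbol}\label{sec:cubical}

\subsection{Iterated matrices}

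A \emph{$0$-fold split object} is a finite-dimensional $k$-vector space. An
\emph{$n$-fold split object} is an $n$-Tate object presented as
\[
W=\prod_{a\in J^+}W_a\ \oplus\coprod_{a\in J^-}W_a ,
\]
where the $W_a$ are $(n-1)$-fold split. The product is a formal Pro-object, the
coproduct a formal Ind-object, and the index sets have any cardinality. This is
modelled on the sliced objects of \cite{BGW16}. Call the indices in $J^+$
positive and those in $J^-$ negative.

By the definition of morphisms of Ind- and Pro-objects, a morphism
$u\colon W\to W'$ is a matrix of morphisms $u_{ca}\colon W_a\to W'_c$ subject to
three conditions:
\begin{itemize}
\item each row has finitely many non-zero entries in positive columns;
\item each column has finitely many non-zero entries in negative rows;
\item finitely many non-zero entries have a negative row and a positive column.
\end{itemize}
Evaluating all limits and colimits in vector spaces is a faithful functor on
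these objects, since the entries can be recovered. We call it \emph{realization}.

The ideals $I_i^\pm$ and the trace $\tau$ of \cite{BGW16} are intrinsic to Tate
objects. In terms of matrices they read as follows. The ideal $I_1^+$ consists of
the matrices with finitely many non-zero negative rows, and $I_1^-$ of those with
finitely many non-zero positive columns. For $i\geq2$, a matrix lies in
$I_i^\pm$ if all its entries lie in $I_{i-1}^\pm$. A morphism is
\emph{trace-class} if it lies in all $2n$ ideals. A trace-class endomorphism $u$
has finitely many non-zero diagonal entries, and $\tau(u)=\sum_a\tau(u_{aa})$.

Let $P_i$ be the diagonal projector onto the positions whose index on the $i$-th
level is positive. Then $P_i\in I_i^+$ and $1-P_i\in I_i^-$.

\begin{lemma}\label{lem:matrix}
Let $W$ and $W'$ be $n$-fold split.
\begin{enumerate}
\item If each of the $2n$ ideals contains at least one of $u\colon W\to W'$ and
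$v\colon W'\to W$, then $\tau(uv)=\tau(vu)$.
\item $\Hom(W,W')$ has a basis such that each ideal is spanned by a subset of it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction it suffices to see that only finitely many pairs $(a,c)$ satisfy
$u_{ca}\neq0\neq v_{ac}$. For indices of opposite sign this is the third condition
above. For two positive indices, suppose by symmetry that $u\in I_1^-$. Then
finitely many $a$ occur, and the first condition for $v$ leaves finitely many $c$
for each. For two negative indices use $I_1^+$ and the second condition.

(2) We construct a decomposition $\bigoplus_SU_S$, indexed by the subsets $S$ of
the set of ideals, in which each ideal $I$ equals $\bigoplus_{S\ni I}U_S$. By
induction, each $\Hom(W_a,W_c')$ has one. The three conditions only concern the
support of a matrix. So decomposing entrywise gives a finite decomposition of
$\Hom(W,W')$ adapted to the $I_i^\pm$ with $i\geq2$. Since $I_1^\pm$ is also
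defined by a support condition, it is the sum of its intersections with the
summands. Finally, split each summand compatibly with these two subspaces.
\end{proof}

\subsection{The symbol}

Let $A=\End(W)$ for an $n$-fold split $W$, and let $C$ be an admissible functor.
For an ideal $I$ put $C(A,I):=\ker(C(A)\to C(A/I))$. Define
\[
C^{(0)}:=C(A),\qquad C^{(j)}:=C^{(j-1)}\cap C(A,I_j^+)\cap C(A,I_j^-).
\]
The linear map $a\mapsto P_ja$ induces an operator $p_j$ on each term of $C(A)$.
It descends to every $A/I$, so $p_j$ preserves every $C(A,I)$. It induces zero on
$A/I_j^+$ and the identity on $A/I_j^-$. Hence $p_jx\in C(A,I_j^+)$ and
$x-p_jx\in C(A,I_j^-)$. This proves exactness of the sequence of complexes
\[
0\longrightarrow C^{(j)}\longrightarrow
\bigoplus_{\pm}\bigl(C^{(j-1)}\cap C(A,I_j^\pm)\bigr)
\longrightarrow C^{(j-1)}\longrightarrow0 .
\]
The composite of the connecting maps is natural in $C$, and it is given by
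\begin{equation}\label{eq:delta}
\delta_C\colon H_n(C(A))\longrightarrow H_0(C^{(n)}),\qquad
[x]\longmapsto[bp_n\cdots bp_1x].
\end{equation}

For $C=C^{\Lie}$ we have $C_i(A,I)=I\wedge\bigwedge^iA$. The sequences above are
then the successive steps of Beilinson's cube complex (\cite[\S1]{Bei}, spelled
out in \cite{Br14}), and his symbol is
\[
\Beil=\tau\circ\delta_{C^{\Lie}} .
\]
Here $C_0^{(n)}$ is the trace-class ideal, and $\tau$ kills the boundaries in
$C^{(n)}$ by Lemma \ref{lem:matrix}. Note that \eqref{eq:delta} computes $\Beil$
on every cycle.

\begin{proposition}\label{prop:factor}
There is a linear map $\phi^\natural\colon H_n^\natural(A)\to k$ with
$\Beil=\phi^\natural\circ\kappa_{\Lie}$.
\end{proposition}

\begin{proof}
Choose a basis of $A$ as in Lemma \ref{lem:matrix}(2). Call a word in this basis
\emph{full} if each of the $2n$ ideals contains one of its letters. In degree
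zero, $(C^\natural)^{(n)}$ has the full cyclic words as a basis. Send such a word
to the trace of its product. By Lemma \ref{lem:matrix}(1) this is a well-defined
functional $\tau^\natural$.

In degree one, $(C^\natural)^{(n)}$ is spanned by the cyclic words of words whose
letters together meet every ideal. One face concatenates the inner words and the
other multiplies them out. The total product is the same, so $\tau^\natural$ kills
boundaries. Put $\phi^\natural:=\tau^\natural\circ\delta_{C^\natural}$.

Lift a Lie class $z$ to the middle complex of \eqref{eq:roof} and apply $\delta$
there. The result is represented by a combination of full words in $FA$. By
naturality of $\delta$, the trace of its product equals both $\Beil(z)$ and
$\phi^\natural\kappa_{\Lie}(z)$.
\end{proof}

\subsection{Ad\`eles as split objects}

We use Beilinson's ad\`eles $\A(T,-)$ as in \cite{Hub} or \cite[\S5.1]{BW}. Modules
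over a local ring $\OO_\eta$ of $X$ are regarded as quasi-coherent sheaves on $X$.

\begin{lemma}\label{lem:split}
Every short exact sequence of $\OO_\eta$-modules of finite length is split by
$k$-linear differential operators.
\end{lemma}

\begin{proof}
The modules live over some $O=\OO_\eta/\mathfrak m_\eta^N$. Lift a transcendence
basis $s$ of the residue field to $O$. By Hensel's lemma, the separable closure
$K_1$ of $k(s)$ in the residue field lifts as well. Then $O$ is finite over $K_1$
with purely inseparable residue extension, so the kernel of
$O\otimes_{K_1}O\to O$ is nilpotent. Hence every $K_1$-linear map of $O$-modules
is a differential operator. Choose a $K_1$-linear splitting.
\end{proof}

Let $d=\dim\overline{\{\eta\}}$, let $T$ be a set of complete flags of
$\overline{\{\eta\}}$, and let $M$ be an $\OO_\eta$-module of finite length. We
recall the $d$-Tate object $V_T(M)$ whose realization is $\A(T,M)$. For $d=0$ it
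is $M$, or zero if $T$ is empty. For $d>0$ let $\zeta$ run through the points of
codimension one in $\overline{\{\eta\}}$, and put
$T_\zeta:=\{(\zeta>\cdots):(\eta>\zeta>\cdots)\in T\}$. A \emph{lattice} at
$\zeta$ is a finitely generated $\OO_\zeta$-submodule which generates $M$. Fix a
coherent subsheaf $\mathcal L\subset M$ generating $M$. A \emph{lattice family}
$L=(L_\zeta)$ consists of lattices with $L_\zeta=\mathcal L_\zeta$ for almost all
$\zeta$. This notion does not depend on $\mathcal L$. Then
\[
V_T(M)=\varinjlim_{L}\ \varprojlim_{L'\subset L}\
\bigoplus_\zeta V_{T_\zeta}(L_\zeta/L'_\zeta),
\]
with formal limits over lattice families.

\begin{proposition}\label{prop:adeles}
\leavevmode
\begin{enumerate}
\item $V_T$ is an additive functor with respect to differential operators. The
elements of $\A(T,\Hom_{\OO_\eta}(M,N))$ act as morphisms $V_T(M)\to V_T(N)$.
\item $V_T(M)$ is $d$-fold split. Each iterated index belongs to one flag in $T$,
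and for $T'\subset T$ the summand $V_{T'}(M)$ consists of the indices belonging to
$T'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $d$.

(1) Let $Q\colon M\to N$ have order $\leq q$. It sends a coherent subsheaf into a
coherent subsheaf, because the sheaves of principal parts are coherent. So for
each lattice family $L$ there is a lattice family $U$ with $Q(L)\subset U$.
Moreover
$Q(\mathfrak m_\zeta^{s+q}L_\zeta)\subset\mathfrak m_\zeta^sU_\zeta$. Hence for
each $U'\subset U$ there is $L'\subset L$ with $Q(L')\subset U'$. The induced maps
$L_\zeta/L'_\zeta\to U_\zeta/U'_\zeta$ are differential operators, and the
induction hypothesis applies.

An ad\`elic homomorphism belongs to some lattice family $H$ of $\Hom(M,N)$. Choose
$U\supset HL$, and $L'$ with $HL'\subset U'$. It then induces elements of
$\A(T_\zeta,\Hom(L_\zeta/L_\zeta',U_\zeta/U_\zeta'))$, and we conclude in the same
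way.

(2) For each $\zeta$ choose $g\in\mathfrak m_\zeta$ not vanishing at $\eta$. The
\emph{standard lattices} $L^s:=g^s\mathcal L_\zeta$, $s\in\mathbf Z$, are cofinal
in both directions. By Lemma \ref{lem:split} there are compatible isomorphisms
\[
L^a/L^c\cong\bigoplus_{a\leq s<c}L^s/L^{s+1}
\]
in the category of differential operators. To construct them, enlarge the interval
alternately on the left, choosing a section of $L^{a-1}/L^c\to L^{a-1}/L^a$, and on
the right, choosing a retraction of $L^a/L^{c+1}$ onto $L^c/L^{c+1}$. By (1), they
present $V_T(M)$ as a split object with pieces $V_{T_\zeta}(L^s/L^{s+1})$. The
index $(\zeta,s)$ is positive if $s\geq0$. The successive points $\zeta$ of an
iterated index form its flag, and none of the choices depends on $T$.
\end{proof}

For a single flag $\triangle$, call a functional on $\A(\triangle,M)$
\emph{continuous} if it comes from a morphism $V_\triangle(M)\to k$. For $d>0$ let
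$\triangle'$ be the flag with its first point removed. Continuity then means that
for every lattice $L$, the restriction to $\A(\triangle',L)$ is pulled back from a
continuous functional on some $\A(\triangle',L/L')$. By induction, \emph{a
continuous functional is determined by its values on $M$}. Continuous functionals
separate points, as the coordinates of a split presentation show.

It follows that $R_T:=\A(T,\OO_X)$ is a $D$-algebra for every set $T$ of complete
flags of $X$. Indeed, $R_T$ embeds into $\prod_\triangle R_\triangle$, so we may
check \eqref{eq:leibniz} for one flag. After applying a continuous functional, both
sides are continuous in $f$ and in $g$ separately, and they agree for $f,g\in K$.
Since realization is faithful, we obtain a homomorphism
\[
\mathbb D_T=D_{R_T}(E)\longrightarrow\End(V_T(E)).
\]
This is how $\Beil$ is evaluated on $\mathbb D_T$. For the action of differential
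operators on ad\`eles compare \cite{Ye92,HY,Ye15}.

\subsection{Localization and continuity}

Call $u\in\End(V_T(E))$ \emph{local} if it commutes with the projector onto
$V_\triangle(E)$ for each $\triangle\in T$, and write $u_\triangle$ for its
restriction to that summand. Local operators form an algebra containing the $P_i$
and the image of $\mathbb D_T$.

\begin{theorem}[Sum formula]\label{thm:sum}
For every Lie $(n+1)$-cycle $z$ of local operators, $\Beil(z_\triangle)=0$ for
almost all $\triangle\in T$, and
\[
\Beil(z)=\sum_{\triangle\in T}\Beil(z_\triangle).
\]
\end{theorem}

\begin{proof}
The operator $w=bp_n\cdots bp_1z$ is trace-class, and $\Beil(z)=\tau(w)$. It is a
non-commutative polynomial in the entries of $z$ and the $P_i$. Therefore it is
local, and $w_\triangle$ is the operator which \eqref{eq:delta} attaches to
$z_\triangle$. Now $\tau(w)$ is the sum of the traces of the iterated diagonal
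entries of $w$. Only finitely many of these are non-zero, and each belongs to one
flag. Grouping them by flags gives $\tau(w)=\sum_\triangle\tau(w_\triangle)$.
\end{proof}

\begin{lemma}\label{lem:cont}
The functional $f\mapsto\Beil(f\wedge t_1\wedge\cdots\wedge t_n)$ on
$R_\triangle=\A(\triangle,K)$ is continuous.
\end{lemma}

\begin{proof}
\textit{(Step 1)} We compute the connecting maps with the lifts used in
\cite{Br14}. Start with the cycle $x_0=f\otimes t_1\wedge\cdots\wedge t_n$ in
$C^{\mathrm{ad}}$. Obtain $x_j$ from $x_{j-1}$ by multiplying the first tensor
factor on the left by $P_j$ and applying $b$. Since $x_{j-1}$ is a cycle, one gets
the same result with $P_j-1$ in place of $P_j$. So the first factor of $x_j$ lies
in $I_i^+\cap I_i^-$ for all $i\leq j$, and the $\pr(x_j)$ represent the successive
images under the connecting maps. As $f$ commutes with the $t_i$, we find $x_n=wf$
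with $w$ independent of $f$. Taking $f=1$ shows that $w$ is trace-class.

\textit{(Step 2)} We show by induction on the length of the flag that for every
trace-class $w\colon V_\triangle(N)\to V_\triangle(M)$, the functional
$f\mapsto\tau(wf)$ on $\A(\triangle,\Hom(M,N))$ is continuous. Choose standard
lattices $U'\subset N$ and $L\subset M$ such that $w$ kills the subobject defined
by $U'$ and factors through the one defined by $L$. Let $H$ be a lattice in
$\Hom(M,N)$. Choose standard lattices $U\supset U'+HL$ and $L'\subset L$ with
$HL'\subset U'$. For $f\in\A(\triangle',H)$, all non-zero diagonal entries of $wf$
lie in the block of $L/L'$. Hence $\tau(wf)=\tau(\bar w\bar f)$, where
\[
\bar f\in\A(\triangle',\Hom(L/L',U/U')),\qquad
\bar w\colon V_{\triangle'}(U/U')\to V_{\triangle'}(L/L')
\]
are the induced maps. Here $\bar w$ is trace-class, and the kernel of
$H\to\Hom(L/L',U/U')$ is a lattice. The induction hypothesis finishes the proof.
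\end{proof}

\section{The global residue}\label{sec:residue}

\subsection{Ad\`ele boundary maps}

For $\eta\in X$ of codimension $j$ put $\KK_\eta:=HH^\eta_{n-j}(\OO_\eta)$, the
Hochschild homology of perfect complexes supported at $\eta$. These groups form
one row of the Hochschild coniveau spectral sequence \cite[\S1.1]{BW}, which exists
without any smoothness assumption. Write $d^\eta_\zeta$ for the components of its
differential. At the generic point $\KK_{\eta_0}=\Omega^n_{K/k}$. At a closed point
$x$, restriction of scalars gives $\tr_x\colon\KK_x\to HH_0(k)=k$.

By \cite{Kel98}, on an affine scheme Hochschild homology with supports is the
local cohomology of the Hochschild complex, compatibly with localization
sequences. Therefore $\KK_\eta$ is an $\mathfrak m_\eta$-power torsion
$\OO_\eta$-module, and $d^\eta_\zeta$ is $\OO_X$-linear.

For a complete flag $\triangle$ put $\triangle_j:=(\eta_j>\cdots>\eta_n)$. Since
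$\KK_{\eta_j}$ is torsion, the coface map identifies
$\A(\triangle_{j+1},\KK_{\eta_j})$ with $\A(\triangle_j,\KK_{\eta_j})$. So
$d^{\eta_j}_{\eta_{j+1}}$ induces
\[
\boldsymbol\partial_j\colon\A(\triangle_j,\KK_{\eta_j})\longrightarrow
\A(\triangle_{j+1},\KK_{\eta_{j+1}}).
\]
For smooth $X$ these are the ad\`ele boundary maps of \cite[\S5.1]{BW}.

\begin{definition}
$\Res_\triangle:=\tr_{\eta_n}\circ\,\boldsymbol\partial_{n-1}\circ\cdots\circ
\boldsymbol\partial_0\colon\A(\triangle,\Omega^n)\to k$.
\end{definition}

On rational forms this is the map of the introduction.

\begin{proposition}\label{prop:local}
For all $f\in R_\triangle$ we have
$\Beil(f\wedge t_1\wedge\cdots\wedge t_n)=\Res_\triangle(f\,\dd t)$.
\end{proposition}

\begin{proof}
\textit{(Step 1)} The functional $\Res_\triangle$ is continuous. More generally,
$\tr\circ\,\boldsymbol\partial_{n-1}\cdots\boldsymbol\partial_j$ is continuous on
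$\A(\triangle_j,M)$ for every $M\subset\KK_{\eta_j}$ of finite length. Indeed, the
image of a lattice $L\subset M$ under $d^{\eta_j}_{\eta_{j+1}}$ has finite length,
so it is $L/L'$ for a lattice $L'$, and descending induction on $j$ applies. By
Lemma \ref{lem:cont} we may thus assume $f\in K$.

\textit{(Step 2)} For smooth $X$ we are now in the situation of \eqref{eq:BW}. We
check that the argument of \cite{BW} works at singular points. Let $\mathcal T_m$
be the category of countable $m$-Tate objects in finite-dimensional vector spaces,
and $A_m=\End(k(\!(s_1)\!)\cdots(\!(s_m)\!))$. We use two facts which do not
involve $X$.
\begin{enumerate}
\item[(a)] The Hochschild symbol $\phi_{HH}\colon HH_n(A_n)\to k$ satisfies
$\Beil\circ\pr=\phi_{HH}\circ\varepsilon$ (\cite{Br18}; see \cite[\S5.2]{BW}).
\item[(b)] Under $HH_n(A_n)=HH_n(\mathcal T_n)$, the map $\phi_{HH}$ is the
composite of $n$ delooping maps and the trace $HH_0(\mathcal T_0)=k$
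\cite[\S4.5]{BW}. The delooping map sends an elementary Tate object over
$\mathcal T_m$ to any of its lattices, viewed in
$\mathsf{Pro}^a(\mathcal T_m)/\mathcal T_m$, and then applies the boundary map of
Keller's localization sequence \cite{Kel99}.
\end{enumerate}
By Proposition \ref{prop:adeles}(2) we have $\End(V_\triangle(K))\cong A_n$, so
these facts apply.

Put $\eta=\eta_j$, $\zeta=\eta_{j+1}$ and $\mathcal T=\mathcal T_{n-j-1}$. Let
$\mathcal F_\eta$ and $\mathcal F_\zeta$ be the categories of modules of finite
length at these points. Let $\mathcal N$ be the category of finitely generated
$\OO_\zeta$-modules supported on $\{\eta,\zeta\}$. Consider the diagram
\[
\begin{array}{ccccc}
\Perf_\zeta(\OO_\zeta)&\longrightarrow&\Perf_{\{\eta,\zeta\}}(\OO_\zeta)
&\longrightarrow&\Perf_\eta(\OO_\eta)\\
\downarrow&&\downarrow&&\downarrow\\
D^b(\mathcal F_\zeta)&\longrightarrow&D^b(\mathcal N)&\longrightarrow&
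D^b(\mathcal F_\eta)\\
\downarrow&&\downarrow&&\downarrow\\
D^b(\mathcal T)&\longrightarrow&D^b(\mathsf{Pro}^a\mathcal T)&\longrightarrow&
D^b(\mathsf{Pro}^a\mathcal T/\mathcal T)
\end{array}
\]
of localization sequences, with their standard enhancements. The upper vertical
arrows exist over any Noetherian ring: bounded coherent complexes with cohomology
supported on a closed set form the bounded derived category of the coherent modules
supported there. The lower left arrow is $V_{\triangle_{j+1}}$. The lower middle
arrow is $N\mapsto\varprojlim_sV_{\triangle_{j+1}}(N/\mathfrak m_\zeta^sN)$, which
is exact by Artin--Rees \cite[Appendix]{BW}. On the quotient $\mathcal F_\eta$ it
induces the functor sending $M$ to a lattice of $V_{\triangle_j}(M)$.

The boundary map of the top row is $d^\eta_\zeta$. Hence the functors
$V_{\triangle_j}$ carry the maps $d^{\eta_j}_{\eta_{j+1}}$ to the delooping maps.
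Now (a) and (b) give the claim.
\end{proof}

\subsection{Comparison with the Tate--Beilinson symbol}

\begin{theorem}[Global Comparison Theorem]\label{thm:main}
Let $k$ be any field and $X/k$ integral, separated, of finite type and generically
smooth of dimension $n\geq1$. Let $E\neq0$ be a finite-dimensional $K$-vector space
and $T$ any set of complete flags. Each $\Res_\triangle$ vanishes on $\BB_{R_T}$.
For every $z\in H^{\Lie}_{n+1}(\mathbb D_T,k)$ we have
\[
\Beil(z)=\sum_{\triangle\in T}\Res_\triangle(\omega_z),
\]
and almost all terms are zero. If $z$ comes from $H^{\Lie}_{n+1}(D(E),k)$, one
rational form $\omega_z\in\Omega^n_{K/k}$ serves for all models $X$ of $K$ and all
$T$.
\end{theorem}

\begin{proof}
The projections $R_T\to R_\triangle$ are maps of $D$-algebras, and $\omega$ is
natural. By Theorem \ref{thm:sum} we may therefore assume $T=\{\triangle\}$.

Let $f\,\dd t$ be any representative of $\omega_z$, and put
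$y:=fe\otimes t_1e\wedge\cdots\wedge t_ne$. By the definition of $\omega_z$,
\[
\kappa_{\Lie}(z)=\kappa_{HH}(\varepsilon y)=\kappa_{\Lie}(\pr y)
\qquad\text{in }H_n^\natural(\mathbb D_\triangle).
\]
Map this identity to $\End(V_\triangle(E))$ and apply Proposition
\ref{prop:factor}. We get $\Beil(z)=\Beil(\pr y)$. Write
$V_\triangle(E)=V_\triangle(K)^{\oplus r}$ with $e$ the first projector, and choose
the $P_i$ block diagonal. Then \eqref{eq:delta} and Proposition \ref{prop:local}
show
\[
\Beil(\pr y)=\Beil(f\wedge t_1\wedge\cdots\wedge t_n)=\Res_\triangle(f\,\dd t).
\]
This proves the formula. The case $z=0$ shows that $\Res_\triangle$ vanishes on
$\BB_{R_\triangle}$. The last assertion is naturality for $K\to R_T$.
\end{proof}

\begin{remark}\label{rem:insep}
Suppose $X$ is integral but $K/k$ is inseparable. Let $K_1\subset K$ be the
separable closure of a purely transcendental subfield of transcendence degree $n$.
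The sheaf $\OO_X\cap K_1$ contains $k[\OO_X^{p^m}]$ for large $m$. It therefore
defines a generically smooth variety $Y$ and a finite homeomorphism $X\to Y$.
Lattices over $X$ and over $Y$ are mutually cofinal, so the objects $V_T(E)$ agree.
Differential operators over $K$ are differential operators over $K_1$. Hence Theorem
\ref{thm:main} for $Y$ computes the symbols of $X$, by forms on $Y$.
\end{remark}

\subsection{The residue theorem}

Let $S$ be the set of all complete flags, and $S_i$ the set of chains obtained from
them by deleting $\eta_i$. By Beilinson's resolution theorem \cite{Hub},
$H^n(X,\Omega^n)$ is the quotient of $\A(S,\Omega^n)$ by the images of the coface
maps from the $\A(S_i,\Omega^n)$, $0\leq i\leq n$.

For $i\geq1$ let $R^{(i)}\subset R_S$ be the image of $\A(S_i,\OO_X)$. It contains
$K$. The two estimates in the proof of Proposition \ref{prop:adeles}(1) make
differential operators act on the ad\`eles of any set of chains, compatibly with
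cofaces (see also \cite{HY}). So $R^{(i)}$ is a $D$-subalgebra.

\begin{theorem}\label{thm:residue}
Let $0\leq i\leq n$. If $i=n$, assume that $X$ is proper.
\begin{enumerate}
\item The functional $\sum_{\triangle\in S}\Res_\triangle$ vanishes on the image of
$\A(S_i,\Omega^n)$.
\item If $i\geq1$, the symbol $\Beil$ of $V_S(E)$ vanishes on
$H^{\Lie}_{n+1}(D_{R^{(i)}}(E),k)$.
\item If $X$ is proper, there is a unique linear map
$\Tr\colon H^n(X,\Omega^n)\to k$ with $\Beil(z)=\Tr[\omega_z]$ for all
$z\in H^{\Lie}_{n+1}(\mathbb D_S,k)$ and all representatives $\omega_z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every ad\`elic form $f\,\dd t$ represents $\omega_z$ for
$z=fe\wedge t_1e\wedge\cdots\wedge t_ne$. So the sum in (1) is finite by Theorem
\ref{thm:main}, and the map in (3) is unique. Claims (2) and (3) follow from (1),
Theorem \ref{thm:main} and the naturality of $\omega$.

For (1), it suffices to fix $\xi\in S_i$ and $\omega\in\A(\xi,\Omega^n)$, and to sum
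over the flags extending $\xi$.

If $i=0$, then $\boldsymbol\partial_0\omega=0$. Indeed, the map
$\Omega^n_{\OO_{\eta_1}/k}\to\KK_{\eta_0}$ factors through $HH_n(\OO_{\eta_1})$, so
its image is killed by $d^{\eta_0}_{\eta_1}$.

If $0<i<n$, the maps $\boldsymbol\partial_0,\dots,\boldsymbol\partial_{i-2}$ are
defined for the chain $\xi$ too, and commute with the cofaces. They carry $\omega$
into $\A(\triangle_{i+1},\KK_{\eta_{i-1}})$, hence into
$\A(\triangle_{i+1},\mathcal G)$ for some coherent subsheaf $\mathcal G$ of
$\KK_{\eta_{i-1}}$. The composite of the next two boundary maps is induced by
$d^{\eta_i}_{\eta_{i+1}}d^{\eta_{i-1}}_{\eta_i}$. On $\mathcal G$ this map vanishes
for almost all $\eta_i$. Its sum over $\eta_i$ is zero, because $d^2=0$ in the
Hochschild--Cousin complex.

If $i=n$, the same procedure carries $\omega$ to an element
$y\in\KK_{\eta_{n-1}}$, and we must show that $\sum_x\tr_xd^{\eta_{n-1}}_x(y)=0$. By
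the localization sequence, $dy$ lies in the kernel of
$\bigoplus_x\KK_x\to HH_0(X)$. Since $X$ is proper, there is a functor
$\mathbf R\Gamma\colon\Perf(X)\to\Perf(k)$, and it shows that $\sum_x\tr_x$ factors
through $HH_0(X)$. This proves the claim.
\end{proof}

\end{document}
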